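\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\di}{\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\real}{\mathbb{R}}
\newcommand{\inte}{\mathbb{Z}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\inv}{^{-1}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Toe}{\mathsf{T}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
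\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\setlist[enumerate,1]{leftmargin=*,align=left}

\title{A Spin(7) Nahm transform on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a flat 4-torus, the Nahm transform identifies moduli spaces of instantons with those of the dual torus.
Whitehead showed that on a flat 8-torus the transform of a $\Spin(7)$ instanton need not be an instanton, even after twisting by a high power $k$ of a line bundle.
I prove that a $\Spin(7)$ Nahm transform nevertheless exists.
Once the dual Cayley form is rotated by an amount determined by topology, the transform of a regular instanton has a canonical $O(k\inv)$ correction that solves the instanton equation exactly.
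The corrected transform maps compact regular components of the moduli space diffeomorphically onto components of the dual moduli space.
Up to $O(k\inv)$ it is an isometry and is inverted by a second transform, and as $k\to\infty$ every dual instanton of bounded curvature comes from the original torus.
I also construct compact regular components whose instantons are not Hermitian--Yang--Mills, and for which the rotation cannot be omitted.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Twist a connection on a flat torus $T$ by each flat line bundle and take the kernel of the Dirac operator.
If these kernels have constant dimension, they form a bundle with connection on the dual torus $\wh T$, called the Nahm transform.
For irreducible non-flat anti-self-dual instantons in dimension 4, Schenk~\cite{schenk} and Braam--van Baal~\cite{bvb} proved the following analogue of Mukai's duality~\cite{mukai}.
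\begin{enumerate}[widest={\textbf{(Holonomy)}}]
\item[\textbf{(Vanishing)}] The kernels lie in a single chirality, so the transform is defined.
\item[\textbf{(Holonomy)}] The transform is an instanton.
\item[\textbf{(Isometry)}] The induced map of moduli spaces preserves the $L^2$ metrics.
\item[\textbf{(Inversion)}] A second transform returns the original connection. In particular the construction is complete: it yields every such instanton on $\wh T$.
\end{enumerate}
There are versions for other quotients of $\real^4$, surveyed in~\cite{jardim}, and for hyperk\"ahler tori of higher dimension~\cite{bbh}.
Their proofs depend on quaternionic structure.

$\Spin(7)$ instantons are the 8-dimensional counterpart of anti-self-dual connections in the programme of Donaldson--Thomas~\cite{dt}.
Examples on compact manifolds have been obtained by gluing~\cite{lewis,tanaka,gptw}, and on tori from stable holomorphic bundles~\cite{munoz}.
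Whitehead~\cite{whitehead} asked whether their moduli spaces admit a Nahm duality, and found two obstructions.
First, the Dirac kernel can have either chirality.
He therefore twisted by a high power $L^k$ of a line bundle, so that Braverman's vanishing theorem~\cite{braverman} applies.
Using methods of Charbonneau--Stern~\cite{cs}, he showed for suitable $L$ that the transform satisfies the instanton equation at the first two orders in $k$.
Second, he gave examples in which the equation fails at the next order, for every $\Spin(7)$ structure on $\wh T$.

This paper shows how to correct that failure.
Let $V=\real^8=\comp^4$ and $T=V/\Lambda$.
A \emph{Cayley form} $\Phi$ is a $\mathrm{GL}(8,\real)$ translate of
\[
\Phi_0=\mathrm{Re}(\di z^{1234})-\tfrac12(\di x^{12}+\di x^{34}+\di x^{56}+\di x^{78})^2 .
\]
It determines a metric, an orientation, and a splitting $\Lambda^2=\Lambda^2_{21}\oplus\Lambda^2_7$ into the eigenspaces of $*(\cdot\wedge\Phi)$ with eigenvalues $1$ and $-3$.
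Let $\pi_7$ be the projection to $\Lambda^2_7$, and identify cohomology classes with constant forms.
A unitary connection $A$ on $E\to T$ is a \emph{$\Phi$-instanton} if
\[
\pi_7F^0_A=0,\qquad\text{where } F^0_A:=F_A+2\pi i\,\frac{c_1(E)}{\rk E}.
\]
This is the convention of~\cite{munoz}, and it agrees with that of~\cite{whitehead} when $c_1(E)\in\Lambda^2_{21}$.
Let $\calM$ be the moduli space of $\Phi$-instantons with a given Chern character $v$.

The Cayley forms $\Psi$ with the same metric and orientation as $\Phi$ form an $\real P^7$.
The function
\[
q_v(\Psi):=-\int_T\Tr(F^0_A\wedge F^0_A)\wedge\Psi
\]
on this $\real P^7$ depends only on $v$, and $\Psi$-instantons can exist only at its maxima.
Call $v$ \emph{strict} if $\Phi$ is the unique maximum.
If $v$ is not strict, then $F^0_A$ is of type $(1,1)$ for some complex structure whenever $A\in\calM$, and the problem belongs to complex geometry.
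If $v$ is strict, then the cokernel of $\pi_7\di_A$ on $\Omega^1(\mathfrak u(E))$ has dimension at least 14.
These facts follow from Lemma~\ref{lem:energy}.
Call $A\in\calM$ \emph{regular} if it is irreducible, $v$ is strict, and this dimension is exactly 14.
The regular instantons form a manifold $\calM^\reg$, with $L^2$ metric $g$.

Fix a line bundle $L$ with curvature $-2\pi i\omega$, where $\omega$ is constant and nondegenerate.
It need not be positive or an instanton.
Set $d_k:=|\int_T(k\omega)^4|/24$.
The map $y\mapsto k\iota_y\omega$ identifies $\wh T=V^*/\Lambda^*$ with
\[
T_k:=V/\Lambda_k,\qquad \Lambda_k:=\{y\in V\mid k\iota_y\omega\in\Lambda^*\}\supset\Lambda .
\]
Give $T_k$ the metric and orientation of $V$.
When $\omega$ is proportional to a K\"ahler form, as in~\cite{whitehead}, this metric is a constant multiple of the dual metric.
Write $\wh A_k$ for the Nahm transform of $A\otimes L^k$, and $v_k$ for its Chern character.
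In the following theorem, estimates and limits of connections hold in every $C^j$ norm, with the operator norm on the fibres.

\begin{theorem}
\label{thm:main}
Let $v$ be strict.
For $k\gg0$ the function $q_{v_k}$ has a unique maximum $\Phi_k$, and $\Phi_k=\Phi+O(k\inv)$.
Let $\calM_k$ be the moduli space of $\Phi_k$-instantons on $T_k$ with Chern character $v_k$, and let $g_k$ be its $L^2$ metric.
For every relatively compact open set $\calU\subset\calM^\reg$, the following hold for $k\gg0$, uniformly in $A\in\calU$.
\begin{enumerate}[widest={\textbf{(Completeness)}}]
\item[\textbf{(Vanishing)}] The transform $\wh A_k$ is defined.
\item[\textbf{(Holonomy)}] There is a canonical regular $\Phi_k$-instanton $\calN_k(A)=\wh A_k+O(k\inv)$.
\item[\textbf{(Isometry)}] The map $\calN_k\colon\calU\to\calM_k$ is a diffeomorphism onto an open set, and $d_k\,\calN_k^*g_k=g+O(k\inv)$.
\item[\textbf{(Inversion)}] The Nahm transform of $\calN_k(A)$ is defined and is isomorphic to $\tau_k^*A\otimes L_k+O(k\inv)$. Here $\tau_k$ is a translation and $L_k$ is a line bundle with the same curvature as $L^k$, both independent of $A$.
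\item[\textbf{(Completeness)}] Suppose that $A'_k\in\calM_k$ and $\sup|F^0_{A'_k}|\le C$ for a sequence $k\to\infty$. Then there is $A\in\calM$ with $\sup|F^0_A|\le C$ such that $A'_k-\wh A_k\to0$ along a subsequence, after bundle isomorphisms. If $A\in\calU$, then eventually $A'_k\in\calN_k(\calU)$.
\end{enumerate}
In particular, $\calN_k$ maps each compact component of $\calM$ consisting of regular instantons diffeomorphically onto such a component of $\calM_k$.
\end{theorem}

Regularity is not needed for the first assertion of \textbf{(Completeness)}.
Nor is it needed to compare local structures: at every irreducible point of $\calM$, the Kuranishi maps of $\calM$ and $\calM_k$ agree up to $O(k\inv)$ (Proposition~\ref{prop:local}).
The theorem is asymptotic in two respects.
The threshold for $k$ depends on $\calU$, and I do not claim that the isometry is exact.

The second theorem shows that compact regular components exist, and that the Cayley form really has to move.

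\begin{theorem}
\label{thm:examples}
There are a flat $\Spin(7)$ torus $(T,\Phi)$ and a strict $v$ with $c_1=0$ for which $\calM$ has a compact connected component $K\subset\calM^\reg$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $K$ is a fibre bundle over a torus of dimension $8n$. Its fibre is
\[
\Big\{(h_{ij})\in\bigoplus_{1\le i<j\le n}\comp^{d_{ij}}\ \Big|\ (|h_{ij}|^2)\in P\Big\}\Big/\mathrm U(1)^n
\]
for some positive integers $n,d_{ij}$ and a convex polytope $P$.
\item For $A\in K$, the matrix entries of $F_A$ span $\Lambda^2_{21}\otimes\comp$ at every point. Thus $A$ is not Hermitian--Yang--Mills for any complex structure.
\item For some $L$ with $\omega$ proportional to a K\"ahler form, $\Phi_k\ne\Phi$ for all $k\gg0$. Thus no bundle on $T_k$ with Chern character $v_k$ carries a $\Phi$-instanton.
\end{enumerate}
\end{theorem}

The difficulty in Theorem~\ref{thm:main} is that the rank of $\wh A_k$ grows like $k^4$ while $T_k$ collapses to a point.
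To obtain uniform estimates we use the fact that the endomorphisms of the transform of $L^k$ form a noncommutative torus with parameter $(k\omega)\inv$, which converges to $C^\infty(T)$.
This Morita equivalence is well known in physics~\cite{schwarz,amns}, and it appears alongside the 4-dimensional Nahm transform in~\cite{ans}.
In these terms $A\mapsto\wh A_k$ plays the role of the map of Seiberg--Witten~\cite{sw}.
The estimates of Section~\ref{sec:toeplitz} are elementary cases of Berezin--Toeplitz calculus; compare~\cite{bms,mz}.
The construction for Theorem~\ref{thm:examples} perturbs constant curvature connections by changing the metric, as Garc\'ia P\'erez--Gonz\'alez-Arroyo--Pena~\cite{ggp} did in dimension 4.
The fibres in (a) are quotients of the intersections of quadrics studied in~\cite{bm}.

Sections~\ref{sec:vanishing}--\ref{sec:linear} develop the estimates.
Theorem~\ref{thm:main} is proved in Sections~\ref{sec:holonomy} and~\ref{sec:complete}, and Theorem~\ref{thm:examples} in Section~\ref{sec:examples}.

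\section{Algebraic preliminaries}
\label{sec:algebra}

Identify $\Lambda^2$ with $\so(8)$, and write $e^\xi$ for the action of $\exp\xi$ on forms.
We use the following standard facts; see~\cite[\S IV.10]{lm} and~\cite[\S2]{munoz}.
\begin{itemize}
\item $\Lambda^2_{21}$ is a subalgebra, which acts on $\Lambda^2_7$ as $\so(7)$ acts on $\real^7$. Also $[\Lambda^2_7,\Lambda^2_7]=\Lambda^2_{21}$.
\item Each element of $\Lambda^2_7$ of norm 2 is the K\"ahler form of a positively oriented orthogonal complex structure, whose primitive $(1,1)$ forms lie in $\Lambda^2_{21}$. Every element of $\Lambda^2_{21}$ is primitive $(1,1)$ for one of these structures.
\item The Cayley forms with the metric and orientation of $\Phi$ are parametrised by the real unit spinors in $S^+$ up to sign, and they depend quadratically on the spinor. The map $\xi\mapsto\Phi^\xi:=e^{-\xi}\Phi$, for small $\xi\in\Lambda^2_7$, is a chart on this $\real P^7$.
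\item Under the isomorphisms $S^-\cong\Lambda^1$ and $S^+\cong\Lambda^0\oplus\Lambda^2_7$, the Dirac operator is $\di^*\oplus\pi_7\di$, up to constant factors on the summands.
\end{itemize}
Thus $q_v$ is a quadratic form restricted to a unit sphere.
A maximum is unique in $\real P^7$ if and only if it is nondegenerate, and it then depends smoothly on the quadratic form.

\begin{lemma}
\label{lem:energy}
Let $A$ be a unitary connection with Chern character $v$.
\begin{enumerate}[label=(\alph*)]
\item For $\Psi\in\real P^7$ we have $4\|\pi_7^\Psi F^0_A\|^2=\|F^0_A\|^2-q_v(\Psi)$. Hence $A$ can be a $\Psi$-instanton only if $\Psi$ maximises $q_v$.
\item Suppose that $A$ is a $\Phi$-instanton. Then the subspaces $\im\pi_7\di_A$, $[\Lambda^2_7,F^0_A]$ and $i\Lambda^2_7$ of $\Omega^2_7(\mathfrak u(E))$ are mutually orthogonal. Moreover, $v$ is strict if and only if $\xi\mapsto[\xi,F^0_A]$ is injective on $\Lambda^2_7$.
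\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is the usual energy identity~\cite{lewis,munoz}, and follows from the eigenvalues of $*(\cdot\wedge\Psi)$.
It shows that
\[
4\|\pi_7e^\xi F^0_{A+a}\|^2-4\|\pi_7F^0_{A+a}\|^2=q_v(\Phi)-q_v(\Phi^\xi)
\]
does not depend on $a$.
The quadratic part of the left side in $(a,\xi)$ is $8\langle\pi_7\di_Aa,[\xi,F^0_A]\rangle+4\|[\xi,F^0_A]\|^2$.
So the first term vanishes, and the second gives the Hessian of $q_v$.
Finally, elements of the first two subspaces have trace of mean zero, so they are orthogonal to the third.
\end{proof}

Let $\calO_A$ be the orthogonal complement of these three subspaces, and let $H^1_A:=\ker(\di_A^*\oplus\pi_7\di_A)$.
For strict $v$, an irreducible instanton is regular exactly when $\calO_A=0$.
To absorb the 14 unavoidable obstructions, define for small $\xi,\zeta\in\Lambda^2_7$
\begin{equation}
\label{eq:E}
\calE(A,\xi,\zeta):=\pi_7(e^\xi F^0_A)+i\zeta .
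\end{equation}
Integrating the trace shows that $\calE=0$ if and only if $\zeta=0$ and $A$ is a $\Phi^\xi$-instanton.
By Lemma~\ref{lem:energy}(a), the form $\Phi^\xi$ then maximises $q_v$.
At such a zero, the derivative of $\calE$ is surjective if and only if the space $\calO_A$ defined using $\Phi^\xi$ vanishes.

\section{Vanishing theorems}
\label{sec:vanishing}

\begin{lemma}
\label{lem:landau}
Let $W$ be a Hermitian bundle on a flat 8-torus with scalar curvature form $-2\pi iG$.
Suppose that $G=\sum_jb_j\,\di x^{2j-1}\wedge\di x^{2j}$ in oriented orthonormal coordinates, with all $b_j\neq0$, and identify $S=\Lambda^{0,*}$ using $z^j=x^{2j-1}+ix^{2j}$.
Then $\ker D$ consists of sections of $W\otimes\bigwedge_{b_j<0}\di\bar z^j$ and has dimension $\rk W\cdot|\int G^4|/24$.
On its orthogonal complement, $D^2\ge4\pi\min_j|b_j|$.
\end{lemma}
\begin{proof}
The operator $D^2$ is the sum of the commuting operators $-\nabla_{2j-1}^2-\nabla_{2j}^2\mp2\pi b_j$, with the upper sign on forms not containing $\di\bar z^j$.
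Since $[\nabla_{2j-1},\nabla_{2j}]=-2\pi ib_j$, the operator $-\nabla_{2j-1}^2-\nabla_{2j}^2$ is a harmonic oscillator, with spectrum in $2\pi|b_j|\cdot\{1,3,5,\dots\}$.
This gives the gap and the form of the kernel.
The kernel has a single chirality, so the index theorem gives its dimension.
\end{proof}

In the rest of this section and in Proposition~\ref{prop:toeplitz}, $(W,\nabla)$ has curvature $-2\pi ik\omega$ over a torus $V/\Lambda'$.
Both $W$ and $\Lambda'$ may depend on $k$.
A section, or a family of operators parametrised by $y\in V$, is called $O(k^{-\alpha})$ if it and each of its derivatives is bounded in operator norm by a constant times $k^{-\alpha}$.
No constant will depend on $\rk W$ or on $\Lambda'$.

\begin{definition}
A \emph{presentation over $W$} of a unitary connection is an isomorphism of it with $(\im p,\nabla+B)$.
Here $B$ is a 1-form with values in $\mathfrak u(W\otimes\comp^m)$, and $p$ is an orthogonal projection of $W\otimes\comp^m$ that is parallel for $\nabla+B$.
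\end{definition}

Every connection $A$ on $T$ has a presentation over the trivial line bundle: add any connection on a complementary bundle.
The same pair $(p,B)$ presents $A\otimes L^k$ over $L^k$.

Let $e^{y\cdot\nabla}$ be the unitary operator of parallel translation by $y\in V$.
For a section $f$ of the flat bundle $\End(W\otimes\comp^m)$, set $f_y:=e^{y\cdot\nabla}fe^{-y\cdot\nabla}$, so that $\partial f_y/\partial y^a=(\nabla_af)_y$.
The relations $[\nabla_a,\nabla_b]=-2\pi ik\omega_{ab}$ give
\begin{align}
\label{eq:conj1}e^{y\cdot\nabla}(\nabla+B+2\pi ik\,\iota_y\omega)e^{-y\cdot\nabla}&=\nabla+B_y,\\
\label{eq:conj2}e^{y\cdot\nabla}\circ\frac{\partial}{\partial y^a}\circ e^{-y\cdot\nabla}&=\frac{\partial}{\partial y^a}-\nabla_a+\pi ik\,\omega(y,\partial_a).
\end{align}
Let $D$ be the Dirac operator of $\nabla$ on $W\otimes\comp^m$, and let $c$ denote Clifford multiplication.
By Equation~\eqref{eq:conj1}, the Dirac operator of $\nabla+B$ twisted by the flat line bundle $k\iota_y\omega$ is conjugate to $D_y:=D+c(B_y)$.
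Let $\Pi$ and $\Pi_y$ be the orthogonal projections onto $\ker D$ and $\ker D_y$.

\begin{lemma}
\label{lem:van}
Suppose that $B$ and $f$ are $O(1)$.
For $k\gg0$, $\ker D_y$ has the same chirality and dimension as $\ker D$, and
\[
\Pi_y-\Pi=O(k^{-1/2}),\qquad[\Pi,f_y]=O(k^{-1/2}).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:landau}, the nonzero eigenvalues of $D$ have modulus at least $\gamma\sqrt k$ for some $\gamma>0$.
On the chirality opposite to $\ker D$ we therefore have $\|D_y\psi\|\ge(\gamma\sqrt k-C)\|\psi\|$.
The nonzero spectrum of $D_y^2$ is the same on the two chiralities, so the nonzero eigenvalues of $D_y$ have modulus at least $\gamma\sqrt k-C$.

Thus $\Pi$ and $\Pi_y$ are contour integrals of the resolvents $R$ and $R_y$ over the circle of radius $\frac12\gamma\sqrt k$, on which both resolvents are $O(k^{-1/2})$.
The estimates follow from $R_y-R=R_y\,c(B_y)R$ and $[R,f_y]=R\,c((\nabla f)_y)R$.
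\end{proof}

\section{Toeplitz approximations to the Nahm transform}
\label{sec:toeplitz}

Parametrise the dual torus by $y\in V$ as above.
Let $\wh W$ be the Nahm transform of $W$, and define $\Toe(f)(y):=\Pi f_y\Pi$.

\begin{proposition}
\label{prop:toeplitz}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The pullback of $\wh W\otimes\comp^m$ to $V$ is $V\times\ker D$ with the connection $\di+\pi ik\,\omega(y,\di y)$. Its curvature is $2\pi ik\omega$.
\item $\Toe(f)$ is a section of $\End(\wh W\otimes\comp^m)$. If $f,f'=O(1)$, then $\Toe(f)\Toe(f')=\Toe(ff')+O(k\inv)$.
\item If $p,B=O(1)$, then the Nahm transform of the connection presented by $(p,B)$ has a presentation $(\Toe(p),\Toe(B))+O(k\inv)$ over $\wh W$.
\end{enumerate}
The estimates also hold for derivatives in any parameters on which the data depend with bounded derivatives.
\end{proposition}
\begin{proof}
We have $\{D_y,c(\di x^a)\}=-2(\nabla_a+B_{a,y})$ and $D_y\Pi_y=\Pi_yD_y=0$.
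Hence $\Pi_y(\nabla_a+B_{a,y})\Pi_y=0$.
By Equation~\eqref{eq:conj2}, the Nahm connection on $\im\Pi_y$ is therefore exactly
\begin{equation}
\label{eq:exact}
\Pi_y\Big(\di+\sum_aB_{a,y}\,\di y^a\Big)\Pi_y+\pi ik\,\omega(y,\di y).
\end{equation}
Taking $B=0$ gives (a).

The families $\Pi$, $\Pi_y$ and $f_y$ are conjugate under $e^{y\cdot\nabla}$ to kernel projections and multiplication operators on the Hilbert bundle over the dual torus.
So everything built from them descends to that torus.
Part (b) now follows from Lemma~\ref{lem:van} and the identity $\Toe(ff')-\Toe(f)\Toe(f')=\Pi f_y(1-\Pi)f'_y\Pi$.

For (c), note that $\Pi\Pi_y\Pi=\Pi-\Pi(\Pi-\Pi_y)^2\Pi=\Pi+O(k\inv)$.
So $w:=\Pi_y\Pi(\Pi\Pi_y\Pi)^{-1/2}$ is a unitary isomorphism $\ker D\to\ker D_y$, with
\[
\Pi w=\Pi+O(k\inv),\qquad(1-\Pi)w=O(k^{-1/2}).
\]
Together with Lemma~\ref{lem:van}, this gives $w^*\di w=O(k\inv)$ and $w^*f_yw=\Toe(f)+O(k\inv)$.
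The projection $p_y$ commutes with $D_y$ and cuts out the transform of $\im p$ as a parallel summand of $\im\Pi_y$.
Conjugating $p_y$ and Equation~\eqref{eq:exact} by $w$ proves (c).
\end{proof}

Now take $W=L^k$ on $T$.
Write $W_k\to T_k$ for its transform and $H_k$ for its Dirac kernel, which has dimension $d_k$.
We replace $\Toe$ by a nearby map that is an isomorphism.
For $n\in\Lambda^*$ let $e_n(x):=e^{2\pi in(x)}$, and for a matrix-valued function $f=\sum f_ne_n$ on $T$ set
\[
\|f\|_s:=\sum_n(1+|n|)^s|f_n|,\qquad s=0,1,2,\dots
\]

\begin{lemma}
\label{lem:symbols}
There are unitary operators $u_n$ on $H_k$ such that $\Op(f)(y):=\sum_nu_n\otimes f_n\,e_n(y)$ defines a linear isomorphism $C^\infty(T,\End\comp^m)\to\Gamma(\End(W_k\otimes\comp^m))$.
Define $f\star f'$ by $\Op(f\star f')=\Op(f)\Op(f')$.
Then, with constants independent of $k$:
\begin{enumerate}[label=(\alph*)]
\item $\Op$ commutes with adjoints and derivatives, $\Op(1)=1$, and $\langle\Op f,\Op f'\rangle_{L^2(T_k)}=d_k\inv\langle f,f'\rangle_{L^2(T)}$.
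\item $\|f\star f'\|_s\le\|f\|_s\|f'\|_s$ and $C\inv\|\Op f\|_{C^s}\le\|f\|_s\le C\|\Op f\|_{C^{s+9}}$.
\item If $f,f'=O(1)$, then $\Op(f)=\Toe(f)+O(k\inv)$ and $f\star f'=ff'+O(k\inv)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\mu\in\Lambda_k$, the flat line bundles at $y$ and $y+\mu$ are identified by multiplication by $e_{-k\iota_\mu\omega}$.
So the deck transformation $\mu$ acts on $H_k$ by a scalar function times $U_\mu:=e^{\mu\cdot\nabla}e_{-k\iota_\mu\omega}$.
These operators commute with $\nabla$, are scalars for $\mu\in\Lambda$, and satisfy
\[
U_\mu U_{\mu'}=e^{2\pi ik\omega(\mu,\mu')}U_{\mu'}U_\mu .
\]
This commutator pairing is nondegenerate on the group $\Lambda_k/\Lambda$, which has order $d_k^2$.
By the finite Stone--von Neumann theorem there is a unique irreducible projective representation with the same multiplier, and its dimension is $d_k$.
It is therefore $H_k$.
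It follows that each character of $\Lambda_k/\Lambda$ occurs once in $\End H_k$, on a line spanned by a unitary.

A section of $\End W_k$ is thus a $\Lambda$-periodic function $V\to\End H_k$ whose $n$th Fourier coefficient lies on the line of the character $e_n|_{\Lambda_k}$.
In particular $\Toe(e_n)=\rho_nu_ne_n$, with $\rho_n\ge0$ and $u_n$ a unitary on that line.
We may arrange $u_{-n}=u_n^*$; this is automatic if $\rho_n\neq0$.
Then $\Op$ is an isomorphism, and $u_nu_{n'}$ is a unit multiple of $u_{n+n'}$.
Parts (a) and (b) follow by Fourier series.
Finally, the proof of Lemma~\ref{lem:van} gives
\begin{equation}
\label{eq:rho}
0\le1-\rho_n^2=\|(1-\Pi)e_n\Pi\|^2\le C|n|^2/k,
\end{equation}
which together with Proposition~\ref{prop:toeplitz}(b) proves (c).
\end{proof}

From now on we identify $\Op(f)$ with its \emph{symbol} $f$, and take inner products of symbols in $L^2(T)$.
By (b), (c) and density, if $f_k\to f$ and $f'_k\to f'$ in $\|\cdot\|_s$, then $f_k\star f_k'\to ff'$ in $\|\cdot\|_s$.
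We also use the standard fact that nearby projections $p,p'$ are conjugate by the unitary part of $p'p+(1-p')(1-p)$.
For $p,p'=O(1)$, this unitary is $1+O(k\inv)$ if $p-p'=O(k\inv)$, and it tends to 1 if $p-p'\to0$.

\begin{corollary}
\label{cor:symbol}
Let $A$ be a connection on $T$ with Chern character $v$ and presentation $(p,B)$.
Then $\wh A_k$ has a presentation over $W_k$ with symbols $(p_k,B_k)=(p,B)+O(k\inv)$.
If $A$ varies in a smooth family over a closed ball with $p$ fixed, then $p_k$ can be taken fixed, and the estimate holds with all derivatives in the parameters.
Moreover,
\[
F^0_{\wh A_k}=F^0_A+O(k\inv),\qquad d_k\,q_{v_k}=q_v+O(k\inv).
\]
If $v$ is strict, then for $k\gg0$ the function $q_{v_k}$ has a unique maximum $\Phi_k=\Phi+O(k\inv)$.
\end{corollary}
\begin{proof}
The presentation comes from Proposition~\ref{prop:toeplitz}(c) and Lemma~\ref{lem:symbols}(c).
In a family, conjugate the projections to the one at the centre.
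The curvature is $2\pi ik\omega\,p_k+p_k\star(\di B_k+B_k\star B_k)$, and $F^0$ is obtained by subtracting its $L^2$ projection to the constant scalar forms.
So the two displayed estimates follow from Lemma~\ref{lem:symbols}.
The last assertion is the stability of a nondegenerate maximum.
\end{proof}

\begin{proposition}
\label{prop:inversion}
There are translations $\tau_k$ of $T$ and line bundles $L_k\to T$ of curvature $-2\pi ik\omega$ with the following property.
If $(p,B)$ presents $A$, and $A'_k$ has a presentation over $W_k$ with symbols $(p,B)+O(k\inv)$, then the Nahm transform of $A'_k$ is $\tau_k^*A\otimes L_k+O(k\inv)$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:van} and Proposition~\ref{prop:toeplitz} to $W=W_k$ over $T_k$, with $-\omega$ in place of $\omega$.
The dual torus is now parametrised by $V/\Lambda=T$.
By Lemma~\ref{lem:landau} the transform of $W_k$ has rank one; call it $L_k$.

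Let $\Toe'$ be the corresponding Toeplitz map.
Parallel translation acts on symbols by translation, so $\Toe'(\Op e_n)=\chi_ne_n$, where $|\chi_n|\le1$, $\chi_0=1$ and $\chi_{-n}=\bar\chi_n$.
The proof of Proposition~\ref{prop:toeplitz}(b), applied to both $\Toe$ and $\Toe'$, and Equation~\eqref{eq:rho} give
\[
|\chi_n\chi_{n'}-\chi_{n+n'}|\le C(|n|+|n'|)^2/k .
\]
Choose $x_k\in T$ such that $e_n(x_k)=\chi_n/|\chi_n|$ for $n$ in a fixed basis of $\Lambda^*$.
By induction, $|\chi_n-e_n(x_k)|\le C|n|^3/k$ for all $n$.
So if $\tau_k$ is translation by $x_k$, then $\Toe'(\Op f)=\tau_k^*f+O(k\inv)$ whenever $f=O(1)$.
Now use Proposition~\ref{prop:toeplitz}(c) and conjugate the resulting projection to $\tau_k^*p$.
\end{proof}

\section{Estimates for the linearised operator}
\label{sec:linear}

Let $A_k$ be connections on $T_k$ with presentations over $W_k$.
Suppose that their symbols converge, in every norm $\|\cdot\|_s$, to a presentation of a connection $A_\infty$ on $T$.
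Consider operators
\begin{equation}
\label{eq:bordered}
\mathcal L_k(f,c)=\big(Q_k(\nabla_{A_k})f+\beta_kc,\ \langle f,\gamma_k\rangle+M_kc\big).
\end{equation}
Here $f$ is a column of skew-adjoint endomorphisms and $c$ lies in a fixed finite-dimensional space.
The $Q_k$ are square matrices of homogeneous polynomials of degree $\nu\ge1$, the $\beta_k$ and $\gamma_k$ are finite lists of columns of endomorphisms, and the $M_k$ are matrices.
Assume that all these data converge in every norm, and that the limit $Q_\infty$ is elliptic.
Let $\mathcal L_\infty$ be the limiting operator on $T$.

\begin{lemma}
\label{lem:uniform}
Suppose that $\mathcal L_\infty$ is bijective on smooth sections.
Then for each $s$ and all $k\gg0$, the operator $\mathcal L_k$ is invertible between the completions in $\|\cdot\|_{s+\nu}$ and $\|\cdot\|_s$, and its inverse is bounded independently of $k$.
\end{lemma}
\begin{proof}
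On symbols, $Q_k(\nabla_{A_k})$ is the constant coefficient operator $Q_k(\partial)$ plus terms of lower order.
Estimate the first part mode by mode, and the rest by Lemma~\ref{lem:symbols}(b).
This gives
\[
\|f\|_{s+\nu}\le C\big(\|\mathcal L_k(f,c)\|_s+\|f\|_{s+\nu-1}+|c|\big).
\]
Suppose that $\|f_k\|_{s+\nu}+|c_k|=1$ and $\|\mathcal L_k(f_k,c_k)\|_s\to0$ for a sequence $k\to\infty$.
Sets bounded in $\|\cdot\|_{s+\nu}$ are precompact in $\|\cdot\|_{s+\nu-1}$, so a subsequence converges in the weaker norm to some $(f,c)$.
This limit is nonzero by the displayed estimate.
Passing to the limit in the products gives $f=pfp$, where $p$ is the limiting projection, and $\mathcal L_\infty(f,c)=0$ as a distribution.
Then $f$ is smooth, which contradicts injectivity.
So $\mathcal L_k$ is uniformly bounded below.

The formal adjoints also have the form~\eqref{eq:bordered}, and $\mathcal L_\infty^*$ is injective.
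By the same argument $\mathcal L_k^*$ is injective for $k\gg0$.
Elliptic theory on $T_k$ then shows that the range of $\mathcal L_k$ contains all smooth data.
These are dense and the range is closed, so $\mathcal L_k$ is surjective.
\end{proof}

\section{Holonomy and isometry}
\label{sec:holonomy}

Let $v$ be strict and let $A\in\calM$ be irreducible.
By Lemma~\ref{lem:energy}, the operator
\begin{equation}
\label{eq:limitop}
(a,\xi,\zeta,o,c)\mapsto\big(\di_A^*a+ic,\ \ \pi_7\di_Aa+[\xi,F^0_A]+i\zeta-o,\ \ \mathrm{pr}_{H^1_A}a\big)
\end{equation}
is bijective, where $o\in\calO_A$ and $c\in\real$.
The implicit function theorem therefore gives the usual Kuranishi model.
This is a smooth family $A_t=A+t+O(|t|^2)$ in the Coulomb slice, for small $t\in H^1_A$, with
\[
\calE(A_t,\xi_t,\zeta_t)=\kappa(t)\in\calO_A,
\]
such that $t\mapsto A_t$ identifies $\kappa\inv(0)$ with a neighbourhood of $A$ in $\calM$.

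Suppress $k$ and write $\wh A_t$ for the transforms of the $A_t\otimes L^k$, placed on one bundle $\im p_k$ by Corollary~\ref{cor:symbol}.
Let $\partial_j$ denote derivatives in orthonormal coordinates on $H^1_A$.
Call a 1-form $a$ \emph{normal at $t$} if $\di_{\wh A_t}^*a=0$ and $\langle a,\partial_j\wh A_t\rangle=0$ for all $j$.

\begin{proposition}
\label{prop:local}
There is $\delta>0$ such that, for $k\gg0$ and $|t|<\delta$, there are a 1-form $a_k(t)$ normal at $t$ and an element $\kappa_k(t)\in\calO_A$ with the following properties.
They are smooth in $t$, and $a_k=O(k\inv)$ and $\kappa_k=\kappa+O(k\inv)$ with all derivatives in $t$.
Moreover:
\begin{enumerate}[label=(\alph*)]
\item If $a$ is normal at $t$ and $\|a\|_1\le\delta$, then $\wh A_t+a$ is a $\Phi_k$-instanton if and only if $a=a_k(t)$ and $\kappa_k(t)=0$.
\item If $\wh A_0+b_k$ are $\Phi_k$-instantons with $\|b_k\|_1\to0$, then for $k\gg0$ they are gauge equivalent to $\wh A_{t_k}+a_k(t_k)$ for some $t_k\to0$.
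\item The connections $\wh A_t+a_k(t)$ are irreducible and pairwise inequivalent.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider the map
\[
\mathcal G_{k,t}(a,\xi,\zeta,o,c):=\big(\di_{\wh A_t}^*a+ic,\ \ \calE(\wh A_t+a,\xi,\zeta)-p_k\star o\star p_k,\ \ \langle a,\partial_j\wh A_t\rangle\big),
\]
with the norm $\|\cdot\|_1$ on the source and $\|\cdot\|_0$ on the target.
At any zero, integrating the trace gives $c=0$, so $a$ is normal.
By Corollary~\ref{cor:symbol}, the value of $\mathcal G_{k,t}$ at $z_t:=(0,\xi_t,\zeta_t,\kappa(t),0)$ is $O(k\inv)$, with all derivatives in $t$.

The derivative at $z_t$ has the form~\eqref{eq:bordered}.
Its limit is~\eqref{eq:limitop} when $t=0$, and so is bijective for small $t$.
Lemma~\ref{lem:uniform}, applied along arbitrary convergent sequences $t_k$, bounds the inverse of the derivative uniformly in small $t$ and large $k$.
By Lemma~\ref{lem:symbols}(b), the higher derivatives of $\mathcal G$ are uniformly bounded on bounded sets.

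The quantitative implicit function theorem now gives $\epsilon>0$, independent of $k$, such that for $|t|\le\epsilon$ the map $\mathcal G_{k,t}$ has exactly one zero within $\epsilon$ of $z_t$.
This zero and its derivatives in $t$ differ from those of $z_t$ by $O(k\inv)$.
It is smooth by elliptic regularity.
The same argument works with $\|\cdot\|_{s+1}$ and $\|\cdot\|_s$, and for large $k$ it gives the same zero by uniqueness.
So the estimates hold in every norm.
Let $a_k(t)$ and $\kappa_k(t)$ be the components $a$ and $o$ of this zero.

(a) Take $\delta<\epsilon/4$ so small that $|z_t|<\epsilon/4$ for $|t|<\delta$.
If $\kappa_k(t)=0$, then $\wh A_t+a_k(t)$ is an instanton for some $\Phi^\xi$, and $\Phi^\xi=\Phi_k$ by Lemma~\ref{lem:energy}(a).
Conversely, write $\Phi_k=\Phi^{\xi}$ with $\xi=O(k\inv)$.
If $\wh A_t+a$ is an instanton as in the statement, then $(a,\xi,0,0,0)$ is a zero of $\mathcal G_{k,t}$ within $\epsilon$ of $z_t$, and uniqueness applies.

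(b) Given a 1-form $b$, put $a:=e^u\cdot(\wh A_0+b)-\wh A_t$ and consider the equations
\[
\di^*_{\wh A_t}a+ic=0,\qquad\langle a,\partial_j\wh A_t\rangle=0,\qquad\langle u,ip_k\rangle=0
\]
for $(u,t,c)$.
Their derivative in $(u,t,c)$ at the origin, with $b=0$, has the form~\eqref{eq:bordered}.
Its limit is
\[
(u,t,c)\mapsto(-\di_A^*\di_Au+ic,\ -t,\ \langle u,ip\rangle),
\]
which is bijective because $A$ is irreducible.
By Lemma~\ref{lem:uniform}, for $\|b\|_1$ less than a constant independent of $k$ there is a solution with $\|u\|_2+|t|\le C\|b\|_1$.
It is unique in a ball of radius independent of $k$.
Call $(u,t)$ the \emph{coordinates} of $b$.
Since $\|a\|_1\le C\|b\|_1$, part (b) follows from part (a).

(c) Suppose that a gauge transformation $\phi$ takes $\wh A_0+b=\wh A_t+a_k(t)$ to $\wh A_0+b'=\wh A_{t'}+a_k(t')$.
Then $\di_{\wh A_0}\phi=\phi b-b'\phi$, and $\|b\|_1,\|b'\|_1\le C\delta$ for large $k$.
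Write $\phi=zp_k+\phi'$, where $|z|\le1$ and $\Tr\phi'$ has mean zero.
Lemma~\ref{lem:uniform} for $\di^*\di$, bordered by the constants, gives
\[
\|\phi'\|_2\le C\|\di_{\wh A_0}\phi\|_1\le C\delta(1+\|\phi'\|_2).
\]
After decreasing $\delta$, it follows that $\phi$ is a unit scalar times $e^u$, with $\|u\|_2\le C\delta$ and $\langle u,ip_k\rangle=0$.
Both $(0,t)$ and $(u,t')$ are then coordinates of $b$.
So $t=t'$ and $\phi$ is scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for \textup{\textbf{(Completeness)}}]
Lemma~\ref{lem:van} and Corollary~\ref{cor:symbol} give \textbf{(Vanishing)} and the form $\Phi_k$.
Cover the closure of $\calU$ by finitely many of the charts of Proposition~\ref{prop:local}.
In each chart $\calO_A=0$, so
\[
\calN_k(A_t):=\wh A_t+a_k(t)
\]
is an irreducible $\Phi_k$-instanton.

The correction has an intrinsic description.
By Proposition~\ref{prop:local}(a) and Lemma~\ref{lem:symbols}(b), it is the only 1-form $a$ with $\|a\|_{C^{10}}\le k^{-1/2}$ such that $\wh A_k+a$ is a $\Phi_k$-instanton and $a$ is orthogonal both to the gauge orbit of $\wh A_k$ and to the variations of $\wh A_k$ along $\calM^\reg$.
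So the local definitions agree, and $\calN_k$ is independent of all choices.

The symbols of $\calN_k(A)$ are those of $A$ up to $O(k\inv)$.
Proposition~\ref{prop:inversion} therefore gives \textbf{(Inversion)}.
Next apply Lemma~\ref{lem:uniform} at $\calN_k(A)$, with limit~\eqref{eq:limitop}.
It shows that the operator formed from $\di^*a+ic$ and the derivative of $\calE$ is surjective, with kernel of dimension $\dim H^1_A$.
So $\calN_k(A)$ is regular, which completes \textbf{(Holonomy)}.
By Lemma~\ref{lem:energy}(b) this kernel is $H^1_{\calN_k(A)}$, so the two moduli spaces have the same dimension.

Let $h\in H^1_A$ be a unit vector.
Modulo an infinitesimal gauge transformation, the derivative of $\calN_k$ along $h$ has symbol $h_k=h+O(k\inv)$.
Thus $\di^*_{\calN_k(A)}h_k=O(k\inv)$.
By Lemma~\ref{lem:uniform} for $\di^*\di$, the coclosed part of $h_k$ is also $h+O(k\inv)$.
Lemma~\ref{lem:symbols}(a) now gives $d_k\,\calN_k^*g_k=g+O(k\inv)$.
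In particular $\calN_k$ is a local diffeomorphism.

It remains to prove injectivity.
Suppose that, for a sequence $k\to\infty$, there are distinct points $A_k,A'_k\in\calU$ and isomorphisms $\phi_k\colon\calN_k(A_k)\to\calN_k(A'_k)$.
We may assume that $A_k\to A$ and $A_k'\to A'$ in $\calM^\reg$.
In the presentations, $\phi_k$ is a partial isometry satisfying $\di\phi_k=\phi_kB_k-B'_k\phi_k$.
So $\phi_k=O(1)$, by induction on the number of derivatives.
By Lemma~\ref{lem:symbols}(b), a subsequence of the symbols converges to an isomorphism $A\cong A'$.
Then $A_k$ and $A'_k$ eventually lie in a single chart, contradicting Proposition~\ref{prop:local}(c).
This proves \textbf{(Isometry)}.

Finally, if $\calU$ is a compact component, then $\calN_k(\calU)$ is compact, connected and open, and so is a component of $\calM_k$.
\end{proof}

\section{Completeness}
\label{sec:complete}

The next proposition is a compactness theorem whose constants do not depend on the rank.

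\begin{proposition}
\label{prop:compact}
Let $A'_k$ be Yang--Mills connections on bundles $E_k\to T_k$, with $\rk E_k\le Cd_k$ and $\sup|F_{A'_k}-2\pi ik\omega|\le C$.
Then the $A'_k$ have presentations $(p_k,B_k)=O(1)$ over $W_k$, with $m$ independent of $k$.
\end{proposition}
\begin{proof}
Let $\pi\colon T\to T_k$ be the covering map.
Since $\Lambda$ acts on $H_k$ by scalars, $\pi^*W_k=\ell\otimes H_k$ for a line bundle $\ell$ of curvature $2\pi ik\omega$.
The bundle $\tilde E:=\pi^*E_k\otimes\ell\inv$ on the fixed torus $T$ is Yang--Mills, with bounded curvature $F$.
The deck group $\Lambda_k/\Lambda$ acts on $\pi^*\Hom(W_k,E_k)=\Hom(H_k,\tilde E)$.
It therefore acts projectively on $\tilde E$, preserving the connection, with the same multiplier as on $H_k$.

We first bound the derivatives of $F$.
In radial gauge on a unit ball of $V$, the connection form is $b(y)=\int_0^1t\,\iota_yF(ty)\,\di t$.
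So on concentric balls each H\"older norm of $b$ is bounded by that of $F$.
The Bianchi and Yang--Mills equations express $(\di+\di^*)F$ bilinearly in $b$ and $F$.
Apply the interior estimates for $\di+\di^*$ to the scalar forms $\langle Fw,w'\rangle$, where $w,w'$ are constant unit vectors.
This bounds $F$ in $C^{0,1/2}$, and inductively in each $C^{j,1/2}$ on smaller balls, in operator norm and independently of the rank.

Let $\Delta=\nabla^*\nabla$ on $\tilde E$.
Commuting derivatives and using the Kato and Sobolev inequalities, we obtain
\begin{equation}
\label{eq:sobolev}
\|\nabla^j\psi\|_{L^\infty}\le C_j\|(1+\Delta)^{j+3}\psi\|_{L^2}
\end{equation}
with constants independent of $k$.
Let $\mathcal V$ be the sum of the eigenspaces of $\Delta$ with eigenvalue at most $R$, and let $\ev_y\colon\mathcal V\to\tilde E_y$ be evaluation.
For fixed $R$, Equation~\eqref{eq:sobolev} gives $\ev=O(1)$.
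Hence
\[
\dim\mathcal V=\int_T\Tr(\ev_y\ev_y^*)\,\di y\le C(R)\,d_k .
\]

Given a unit vector $w\in\tilde E_y$, radial parallel transport and a cutoff give a section $\psi=O(1)$ with $\psi(y)=w$.
Its projection $\psi'$ to $\mathcal V$ satisfies
\[
\|\psi-\psi'\|_{L^\infty}\le C_0R\inv\|(1+\Delta)^4\psi\|_{L^2}\le\tfrac12
\]
for a suitable $R$ independent of $k$.
So $|\langle\psi',\ev_y^*w\rangle|\ge\frac12$, and $\ev_y\ev_y^*$ is uniformly bounded below.

The space $\mathcal V$ is invariant under the projective action.
By the Stone--von Neumann theorem, $\mathcal V\cong H_k\otimes\comp^m$ with $m\le C(R)$.
Evaluation is equivariant, so it descends to a bundle map $\sigma\colon W_k\otimes\comp^m\to E_k$.
Then $\iota:=\sigma^*(\sigma\sigma^*)^{-1/2}$ is an isometric embedding, and $\iota=O(1)$.
Take $p_k:=\iota\iota^*$ and
\[
\nabla+B_k:=\iota\circ\nabla_{A'_k}\circ\iota^*+(1-p_k)\circ\nabla\circ(1-p_k).
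\]
Adding copies of $W_k$ makes $m$ independent of $k$.
\end{proof}

\begin{proof}[Proof of \textup{\textbf{(Completeness)}}]
Instantons are Yang--Mills.
By Corollary~\ref{cor:symbol}, a bundle with Chern character $v_k$ has rank $d_k(\rk v+O(k\inv))$ and satisfies $c_1/\rk=-k\omega+O(1)$.
So Proposition~\ref{prop:compact} applies.
By Lemma~\ref{lem:symbols}, a subsequence of the symbols $(p_k,B_k)$ converges in every norm to a presentation $(p,B)$ of a connection $A$ on a bundle $E\to T$.
The symbols of $F^0_{A'_k}$ converge to $F^0_A$, and $\Phi_k\to\Phi$.
So $A$ is a $\Phi$-instanton.

Here $|F^0|^2$ means the operator norm of $X=\sum_{a<b}(F^0_{ab})^*F^0_{ab}$.
For each $j$,
\[
\int_T\Tr X_A^j=\lim_{k\to\infty}d_k\int_{T_k}\Tr X_{A'_k}^j\le m\,C^{2j}\operatorname{vol}(T).
\]
Letting $j\to\infty$ gives $\sup|F^0_A|\le C$.

Both $A'_k$ and $\wh A_k$ have presentations converging to $(p,B)$.
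Conjugating one projection to the other identifies the two bundles in such a way that $A'_k-\wh A_k\to0$.
By the families index theorem, the Chern character of $\wh A_k$ is, up to a sign depending only on $\omega$, the cohomological Fourier transform of $e^{k\omega}\ch E$.
This transform is injective, so $\ch E=v$ and $A\in\calM$.
The last assertion follows from Proposition~\ref{prop:local}(b).
\end{proof}

\section{Compact moduli spaces}
\label{sec:examples}

We deform a direct sum of projectively flat instantons on $(\real^8/\inte^8,\Phi_0)$.
The obstruction equations turn out to be equilibrium equations for a framework of bars with directions in $\Lambda^2_7\cong\real^7$, so we borrow the language of rigidity theory~\cite{ar}.

Call $G\in\Lambda^2_{21}$ \emph{negative} if $G^4<0$.
By Section~\ref{sec:algebra}, there is then a K\"ahler form $J(G)\in\Lambda^2_7$ with unitary coordinates in which
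\[
G=\sum_jb_j\,\di x^{2j-1}\wedge\di x^{2j},\qquad b_1,b_2,b_3>0,\qquad b_4=-b_1-b_2-b_3 .
\]
On $J(G)^\perp\subset\Lambda^2_7$, the eigenvalues of $\ad G$ are $\pm i(b_j+b_l)$ for $j<l\le3$.
So $J(G)$ spans the kernel of $\ad G$ on $\Lambda^2_7$.
It is therefore unique, it depends continuously on $G$, and $J(-G)=-J(G)$.

\begin{lemma}
\label{lem:negative}
Suppose that $\Hom(E',E)$ has scalar curvature form $-2\pi iG$, with $G$ negative.
Then $\di^*\oplus\pi_7\di$ is surjective on $\Omega^1(\Hom(E',E))$.
Its kernel has dimension $\rk E\cdot\rk E'\cdot|\int G^4|/24$, and each $h$ in the kernel satisfies
\[
\pi_7\Tr(h\wedge h^*)=\tfrac i4|h|^2J(G).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:landau} the Dirac kernel lies in $S^-$, which gives surjectivity and the dimension.
The same lemma provides a space of that dimension consisting of $\bar\partial$-harmonic forms $h=\theta\,\di\bar z^4$.
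For these, $\di^*h=0$ and $\di h$ is primitive of type $(1,1)$.
So they fill the kernel.
Finally, $\Tr(h\wedge h^*)=i|h|^2\di x^{78}$, and $\di x^{78}-\frac14J(G)$ is primitive of type $(1,1)$.
\end{proof}

For $X\in\Lambda^2_{21}\cong\Lambda^2\real^7$, let $\Pf(X):=*(X^3)\in\real^7$.
It spans the kernel of $X$ when $X$ has rank 6.
A \emph{flex} of a configuration $G_1,\dots,G_n\in\so(7)$ is an element $u\in(\real^7)^n$ such that
\[
\langle u_i-u_j,\Pf(G_i-G_j)\rangle=0\qquad\text{for all }i,j.
\]
The \emph{trivial} flexes are those of the form $u_i=G_i\xi+\zeta$ with $\xi,\zeta\in\real^7$.

\begin{lemma}
\label{lem:rigid}
For $n\gg0$, every flex of a Zariski generic configuration is trivial.
\end{lemma}
\begin{proof}
Let $f_n$ be the dimension of the space of flexes of a generic configuration of $n$ points.
The vectors $\Pf(G-G_1),\dots,\Pf(G-G_7)$ are generically independent.
So for $n\ge7$, a flex of $n+1$ generic points is determined by its restriction to the first $n$.
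Thus $f_n$ is eventually non-increasing, and hence eventually constant.

Take $n$ in the constant range, and let $u$ be a flex of a generic configuration.
It extends uniquely when one or two generic points are added.
Its value $u(G)$ at an added point $G$ is a rational function of $G$, by Cramer's rule, and
\[
\langle u(G)-u(G'),\Pf(G-G')\rangle=0
\]
identically.
Letting $G'\to G$ gives $\langle\di u_G(X),\Pf X\rangle=0$ for all $X$.

The linear maps $\alpha\colon\so(7)\to\real^7$ with $\langle\alpha(X),\Pf X\rangle\equiv0$ form a subrepresentation of $\Lambda^2\real^7\otimes\real^7$.
This tensor product is the sum of irreducibles of dimensions $7$, $35$ and $105$.
The second summand is excluded by taking $\alpha(X)=\iota_X\di x^{127}$ and $X=\di x^{12}+\di x^{34}+\di x^{56}$.
The third has highest weight vector $\alpha(X)=X(z_1,z_2)z_1$, where $z_1,z_2$ span an isotropic plane in $\comp^7$.
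It is excluded because $X(z_1,z_2)\langle z_1,\Pf X\rangle$ is a product of nonzero polynomials.
Hence $\di u_G(X)=X\xi(G)$ for some function $\xi$.

Symmetry of second derivatives gives $X\,\partial_Y\xi=Y\,\partial_X\xi$.
Take $Y=\di x^{jl}$ and $X=\di x^{ab}$, where $a$ is arbitrary and $b\notin\{a,j,l\}$.
The $b$th component of the identity reads $(\partial_Y\xi)_a=0$.
So $\xi$ is constant and $u(G)=G\xi+\zeta$.
After subtracting this trivial flex, $\langle u_i,\Pf(G_i-G)\rangle=0$ for generic $G$, and so $u_i=0$.
\end{proof}

Let $\iota_8$ denote contraction with $\partial/\partial x^8$.
For $\xi\in\Lambda^2_7$ and $G\in\Lambda^2_{21}$, define
\[
G_\xi:=\xi-4\,\di x^8\wedge\iota_8\xi,\qquad\lambda(G):=-\tfrac43\pi_7(\di x^8\wedge\iota_8G).
\]
If $|\xi|=2$, then $G_\xi$ has $b=(1,1,1,-3)$ in unitary coordinates for $\xi$.
Hence for every $\xi\ne0$ the form $G_\xi$ lies in $\Lambda^2_{21}$ and is negative, with
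\begin{equation}
\label{eq:special}
J(G_\xi)=2\xi/|\xi|,\qquad\lambda(G_\xi)=\xi .
\end{equation}

Consider points $G_1,\dots,G_n\in\Lambda^2_{21}$ with negative differences, together with weights $r_i>0$.
Put $J_{ij}:=J(G_i-G_j)$ and $\ell_{ij}(u):=\langle u_i-u_j,J_{ij}\rangle$.
Let $\calT$ be the space of trivial flexes.
Write $u^\perp$ for the component of $u$ orthogonal to $\calT$ in the inner product $\langle u,u'\rangle_r:=\sum_ir_i\langle u_i,u'_i\rangle$.
With $\lambda:=(\lambda(G_i))_i$, define
\[
P:=\Big\{(t_{ij})_{i<j}\ \Big|\ t_{ij}\ge0,\ \sum_{i<j}t_{ij}\ell_{ij}=\langle\lambda^\perp,\cdot\rangle_r\Big\}.
\]

\begin{definition}
\label{def:adm}
The data $(G,r)$ are \emph{admissible} if:
\begin{enumerate}[label=(\roman*)]
\item the differences $G_i-G_j$ are negative and span $\Lambda^2_{21}$, and $\ell_{ij}(\lambda)>0$ for all $i<j$;
\item $P$ contains a point with all $t_{ij}>0$;
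\item for each $t\in P$, the common kernel of those $\ell_{ij}$ with $t_{ij}>0$ is $\calT$.
\end{enumerate}
\end{definition}

By (i), $\dim\calT=14$.
Evaluating the defining equation of $P$ on $\lambda$ shows that $P$ is bounded, locally uniformly in $(G,r)$.
It follows that admissibility is an open condition.
It is preserved by positive rescaling of $G$ or $r$, and by a common translation of the $G_i$.

\begin{lemma}
\label{lem:adm}
On $\real^8/\inte^8$ there are irreducible bundles $E_1,\dots,E_n$, of ranks $r_i$ and with constant scalar curvature forms $-2\pi i\mu_i$, such that $(\mu,r)$ is admissible, $\sum r_i\mu_i=0$, and $\sum r_i\mu_i^3\neq0$.
\end{lemma}
\begin{proof}
\emph{Conditions (i) and (ii).}
The stabiliser $G_2\subset\Spin(7)$ of $\partial/\partial x^8$ contains a subgroup $\Gamma\cong(\inte/2)^3$ that acts on $\real^7$ by its seven nontrivial characters.
This subgroup fixes no nonzero element of $\real^7$ or of $\so(7)$.
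Take $n_0\ge22$ large enough for Lemma~\ref{lem:rigid}.
Choose affinely spanning points $\xi_1,\dots,\xi_{n_0}\in\real^7$ whose $\Gamma$-translates $\xi_1,\dots,\xi_n$ are distinct, where $n=8n_0$.
Then $\sum\xi_i=0$.
For $G_i=G_{\xi_i}$, Equation~\eqref{eq:special} shows that the system
\begin{equation}
\label{eq:load}
\sum_{j\ne i}t_{ij}J_{ij}=\lambda(G_i)\qquad(t_{ij}=t_{ji})
\end{equation}
has the positive solution $t_{ij}=|\xi_i-\xi_j|/(2n)$.

The left side of~\eqref{eq:load} maps the $\Gamma$-invariant $t$ onto the $\Gamma$-invariant elements of $(\real^7)^n$.
Indeed, an invariant $u$ orthogonal to the image satisfies $\langle u_i-u_j,\xi_i-\xi_j\rangle=0$ for all $i,j$.
It is thus the restriction of a unique infinitesimal Euclidean motion of $\real^7$, which is invariant and hence zero.
So~\eqref{eq:load} keeps a positive solution under small $\Gamma$-invariant perturbations of the configuration.

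Perturb $G_1,\dots,G_{n_0}$ generically and extend by $\Gamma$.
Then (i) holds, and (ii) holds with all $r_i=1$.
By Lemma~\ref{lem:rigid}, any flex agrees with a trivial one on the first $n_0$ points.
It then agrees everywhere, because for each $j>n_0$ the vectors $J_{ij}$ with $i\le n_0$ span $\real^7$.
So the $\ell_{ij}$ span the annihilator of $\calT$, and (ii) persists for nearby weights.

\emph{Condition (iii).}
For each set $S$ of pairs whose functionals have common kernel larger than $\calT$, choose $u_S\notin\calT$ in that kernel.
If some $t\in P$ has support $S$, then $\langle\lambda^\perp,u_S^\perp\rangle_r=0$.
So it suffices to show that this rational function of $r$ is not identically zero.

Choose $i,j$ with $\ell_{ij}(u_S)\ne0$.
Put $r_i=r_j=1$ and let the other weights tend to 0.
The image of $G_i-G_j$ in $\real^7$ is $J_{ij}^\perp$, so
\[
|u^\perp|_r^2\longrightarrow\min_{w\in\calT}\big(|u_i-w_i|^2+|u_j-w_j|^2\big)=\tfrac18\ell_{ij}(u)^2 .
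\]
By polarisation, the rational function tends to $\frac18\ell_{ij}(\lambda)\ell_{ij}(u_S)\ne0$.
Hence $(G,r)$ is admissible for generic $r$ near $(1,\dots,1)$.

\emph{The bundles.}
By openness and invariance we may assume that $r_i=m_i^4$ for positive integers $m_i$ with no common factor, that the $G_i$ are rational, and that $\sum r_iG_i=0$.
The form $Z:=\di x^{12}+\di x^{34}-\di x^{56}-\di x^{78}$ lies in $\Lambda^2_{21}$.
Configurations of multiples of $Z$ show that $\sum r_iG_i^3$ does not vanish identically on the subspace $\sum r_iG_i=0$.
So we may also assume that $\sum r_iG_i^3\ne0$.

Choose integers $z_i$ with $\sum r_i(z_i+m_i\inv)=0$, and set
\[
\mu_i:=NG_i+(z_i+m_i\inv)Z
\]
for a large and sufficiently divisible $N$.
Then $(\mu,r)$ has the required properties.
On the four coordinate 2-tori, take irreducible constant curvature bundles of rank $m_i$ and degrees $1,1,-1,-1$.
Let $E_i$ be their exterior product, twisted by a constant curvature line bundle with $c_1=NG_i+z_iZ$.
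\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Let $E=\bigoplus E_i$ and $v=\ch E$, so that $c_1=0$.
Twisting the summands by flat line bundles gives $\Phi_0$-instantons $A_\eta$, for $\eta\in(V^*)^n$.
Their gauge classes form a torus $\mathcal Z$ of dimension $8n$, and each has stabiliser $\mathrm U(1)^n$.

The bundles $\End E_i$ are flat, so their harmonic spinors are parallel and hence scalar.
Together with Lemma~\ref{lem:negative}, this gives
\[
H^1_{A_\eta}=(V^*)^n\oplus\bigoplus_{i<j}H_{ij},\qquad\operatorname{coker}\pi_7\di_{A_\eta}=(\Lambda^2_7)^n .
\]
Here $H_{ij}\subset\Omega^1(\Hom(E_j,E_i))$ has complex dimension $d_{ij}=r_ir_j|\int(\mu_i-\mu_j)^4|/24$.

Let $R_s$ be the pullback on constant forms by $x^8\mapsto(1+s)x^8$, so that $R_sG=G+s\,\di x^8\wedge\iota_8G$.
We solve
\begin{equation}
\label{eq:stretched}
\pi_7(e^\xi R_sF_A)+i\zeta=0 .
\end{equation}
The solutions are instantons for the Cayley forms $R_s\inv e^{-\xi}\Phi_0$, whose metric depends only on $s$.
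The $\mu_i$ span $\Lambda^2_{21}$, so $v$ is strict for $\Phi_0$ by Lemma~\ref{lem:energy}(b).
For small $s$ the maximum of $q_v$ therefore remains unique.
So for fixed $s$, all solutions are instantons for one Cayley form $\Phi$, and $v$ is strict for $\Phi$.

By the slice theorem along $\mathcal Z$, connections near $\mathcal Z$ are equivalent to $A_\eta+h+b$, where $h\in\bigoplus H_{ij}$ and $b$ is coclosed and orthogonal to $H^1_{A_\eta}$.
This form is unique up to the gauge transformations that preserve the family $\{A_\eta\}$.
The implicit function theorem solves the component of~\eqref{eq:stretched} in $\im\pi_7\di_{A_\eta}$ for $b$, smoothly and equivariantly.
When $h=0$ the solution is $b=0$, and in general $b=O(|h|(|h|+|s|+|\xi|))$.

The remaining equations are the integrals of the traces of~\eqref{eq:stretched} over the blocks $E_i$.
With $a=h+b$, they read
\[
\pi_7e^\xi R_s\Big(-2\pi i\,r_i\mu_i+\int_T\Tr_{E_i}(a\wedge a)\Big)+ir_i\zeta=0 .
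\]
Put $6\pi s=\epsilon^2$ and replace $(h,\xi,\zeta)$ by $(\epsilon h,\epsilon^2\xi,\epsilon^2\zeta)$.
After division by $\epsilon^2$, the equations extend smoothly to $\epsilon=0$.
Since $h_{ji}=-h_{ij}^*$, Lemma~\ref{lem:negative} shows that they become
\begin{equation}
\label{eq:model}
\sum_{j\ne i}\|h_{ij}\|^2J_{ij}=r_i\big(\lambda(\mu_i)-w_i\big),\qquad w_i:=8\pi[\xi,\mu_i]-4\zeta .
\end{equation}
The map $(\xi,\zeta)\mapsto w$ is an isomorphism onto $\calT$.
So~\eqref{eq:model} says exactly that $w=\lambda-\lambda^\perp$ and $(\|h_{ij}\|^2)\in P$.

By condition (iii), Equation~\eqref{eq:model} is transverse in $(h,\xi,\zeta)$ at each solution.
The same condition shows that the graph of pairs with $h_{ij}\neq0$ is connected.
Otherwise, take $i$ and $j$ in different components, and let $u$ equal $J_{ij}$ on the component of $i$ and 0 elsewhere.
This $u$ lies in the common kernel but has $\ell_{ij}(u)\ne0$, which is impossible.
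Hence only scalars in $\mathrm U(1)^n$ fix $h$.

The solutions of~\eqref{eq:model} modulo gauge therefore form the fibre bundle described in (a).
It is nonempty, compact and connected, because $P$ is a nonempty convex polytope.
By transversality and compactness, for small $\epsilon>0$ the nearby solutions form a diffeomorphic manifold $K$.
It is open and compact in $\calM$, and so is a component.
Its points are irreducible, and the derivative of~\eqref{eq:stretched} in $(A,\xi,\zeta)$ is surjective at each of them.
So they are regular, and (a) is proved.

Their curvature is uniformly $O(\epsilon)$-close to $F_{A_\eta}$, whose entries span a space of dimension 21.
This proves (b), since the $(1,1)$ forms of any complex structure span only 16 dimensions.

For (c), take $s$ rational.
The metric is then rationally equivalent to the standard one.
So the integral forms $\omega$ proportional to K\"ahler forms span $\Lambda^2$, as do their inverses.
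View 2-forms as matrices and put $\theta=(k\omega)\inv$.
Apply Lemma~\ref{lem:landau} and Proposition~\ref{prop:toeplitz}(a) with $k\omega+\mu_i$ in place of $k\omega$.
In the coordinates of $T_k$, the transform of $E_i\otimes L^k$ is projectively flat with
\begin{align*}
\rk&=d_kr_i\big(1+\tfrac12\Tr\theta\mu_i+O(k^{-2})\big),\\
c_1/\rk&=-k\omega(k\omega+\mu_i)\inv k\omega=-k\omega+\mu_i-\mu_i\theta\mu_i+O(k^{-2}).
\end{align*}
The Leibniz rule gives $\iota_\theta\mu^3=-\frac32\Tr(\theta\mu)\,\mu^2+6\,\mu\wedge(\mu\theta\mu)$.
Since $\sum r_i\mu_i=0$, it follows that $q_{v_k}(\Psi)$ is a positive multiple of
\[
\Big(\sum_ir_i\mu_i^2-\frac1{3k}\,\iota_{\omega\inv}\sum_ir_i\mu_i^3+O(k^{-2})\Big)\wedge\Psi .
\]

The first term is critical at $\Psi=\Phi$.
Write $\sum r_i\mu_i^3=*\beta$, where $\beta=\beta_{21}+\beta_7\neq0$ is decomposed with respect to $\Phi$.
The second term is a fixed nonzero multiple of $k\inv\langle\omega\inv,(1-4\pi_7^\Psi)\beta\rangle$.
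Along $\Psi=\Phi^\xi$, this inner product has derivative $-4\langle\omega\inv,[\xi,\beta_{21}-\beta_7]\rangle$ at $\xi=0$.
Since $\Lambda^2_7$ generates $\so(8)$, the bracket is nonzero for some $\xi$, and then the derivative is nonzero for one of the forms $\omega$ above.
For that $\omega$ and all $k\gg0$, the form $\Phi$ is not a critical point of $q_{v_k}$.
Lemma~\ref{lem:energy}(a) completes the proof.
\end{proof}

\end{document}
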